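\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Norm-variation via subadditivity]{Norm-variation of double ergodic averages via subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 37A30; Secondary 47A35}

\begin{abstract}
We give a short proof of the sharp norm-variation estimate of Durcik, Kova\v{c}, \v{S}kreb, and Thiele for ergodic averages along two commuting transformations. Each jump of the averages is controlled by the additivity defect of one subadditive sequence, and an elementary argument shows that such control forces finite $2$-variation. The only tool is the spectral theorem for a unitary operator; no singular integrals appear.
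\end{abstract}

\maketitle


\section{Introduction}
Once a sequence of ergodic averages is known to converge, one may ask how much it can move before it settles. Consider a measure-preserving transformation $S$ of a $\sigma$-finite measure space $(X,\mathcal{F},\mu)$ and the \emph{single averages} $M_nf:=\frac1n\sum_{l=0}^{n-1}f\circ S^l$ of a function $f\in\textup{L}^2(X)$. There is no uniform rate in von Neumann's theorem on their convergence, but a spectral computation of Jones, Ostrovskii, and Rosenblatt~\cite{jor} shows that
\[ \sum_{j=1}^{m}\|M_{n_j}f-M_{n_{j-1}}f\|_{\textup{L}^2(X)}^2\leq C\,\|f\|_{\textup{L}^2(X)}^2 \]
whenever $1\leq n_0<\cdots<n_m$, with an absolute constant $C$.

Now let $T$ be a second measure-preserving transformation, commuting with $S$, and form the \emph{double averages}
\[ M_n(f,g)(x):=\frac1n\sum_{l=0}^{n-1}f(S^lx)\,g(T^lx). \]
Their norm convergence is due to Conze and Lesigne~\cite{cl}, and Tao~\cite{tao} extended it to any number of commuting transformations. Avigad and Rute~\cite{ar} asked for quantitative versions of these results. For two transformations the answer is the following theorem of Durcik, Kova\v{c}, \v{S}kreb, and Thiele \cite[Theorem~1]{dkst}. Our purpose is to give it a simpler proof, and we state it with the constant that this proof produces.

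\begin{theorem}\label{thm:main}
Let $S,T$ be commuting measure-preserving transformations, not necessarily invertible, of a $\sigma$-finite measure space $(X,\mathcal{F},\mu)$. Then
\begin{equation}\label{eq:main}
\sum_{j=1}^{m}\|M_{n_j}(f,g)-M_{n_{j-1}}(f,g)\|_{\textup{L}^2(X)}^2\leq 10^5\,\|f\|_{\textup{L}^4(X)}^2\|g\|_{\textup{L}^4(X)}^2
\end{equation}
for all complex-valued $f,g\in\textup{L}^4(X)$ and all positive integers $m$ and $n_0<n_1<\cdots<n_m$.
\end{theorem}

A model version, for actions of infinite powers of a finite abelian group, was found earlier by Kova\v{c}~\cite{k:model}. The proof in \cite{dkst} transfers the problem to $\mathbb{R}^2$ and expands the indicator function of an interval into smooth frequency-localized pieces. It then rests on two bounds for entangled quadrilinear singular integrals, which require Gaussian domination, a lacunary decomposition of a multiplier singular along a line, and symbol estimates near that line.

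Durcik, Slav\'ikov\'a, and Thiele~\cite{dst} later bounded the $\varrho$-variation for three transformations and $\varrho>4$. Recently van Doorn, Durcik, Roos, Slav\'ikov\'a, and Thiele~\cite{ddrst} treated $d$ transformations and $\varrho>2^{d-1}$. Their theorem includes the endpoint $\varrho=2$ when $d=2$, and so reproves the result of \cite{dkst}, again through smooth decompositions and multilinear singular integral forms. For the related triangular Hilbert transform, maximal estimates and pointwise variation estimates with $\varrho>2$ have now been obtained; see \cite{llww} and \cite{oai}. We use none of these results.

Our starting point is an identity of Ky Fan~\cite{fan}. For single averages and integers $1\leq s<t$ it reads
\begin{equation}\label{eq:fan}
\|M_sf-M_tf\|_{\textup{L}^2(X)}^2=\frac{t-s}{st}\big(w(s)+w(t-s)-w(t)\big),\qquad w(n)=n\|M_nf\|_{\textup{L}^2(X)}^2 .
\end{equation}
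This identity fails for double averages, because the norm of a block of consecutive summands changes when the block is shifted. We make two observations. First, \eqref{eq:fan} survives as an inequality if one takes
\[ w(n)=n\big(\|M_n(f,g)\|_{\textup{L}^2(X)}^2+520\,E(n)\big), \]
where $E$ is an explicit bounded nonincreasing sequence, which we call the energy. Second, this inequality alone implies the $2$-variation bound, for any sequence in any normed space. The averages are never smoothed or decomposed, and the only oscillatory estimate needed is the bound for a geometric sum.

Several ingredients have a history. Consequences of \eqref{eq:fan} and of the resulting subadditivity for stationary sequences were studied by Weber~\cite{weber}. The energy is a finite-scale version of the box seminorms of Host~\cite{host}. Separating $f$ from $g$ by the Cauchy-Schwarz inequality, and then using the positivity of a box form in each of its two directions, is the central idea of Kova\v{c}~\cite{k:twisted}, \cite{k:model}, adapted to continuous kernels by Durcik~\cite{durcik}. It also drives \cite{dkst}, and Lemma~\ref{lemma:energy} below is our version of the telescoping argument in Section~3 of that paper. The comparison with a running minimum is in the spirit of Fekete's lemma and of Garrett Birkhoff's proof of the mean ergodic theorem~\cite{birkhoff}; compare also \cite{ar}. The distinction between long and short jumps is standard~\cite{jsw}. What is new, to our knowledge, is the pair of observations above.

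The Euclidean estimate \cite[Theorem~2]{dkst}, from which the ergodic theorem was originally deduced, now becomes a consequence of it. For $t>0$ put
\[ A_t(F,G)(x,y):=\frac1t\int_0^tF(x+s,y)\,G(x,y+s)\,ds. \]

\begin{corollary}\label{cor:plane}
For all $F,G\in\textup{L}^4(\mathbb{R}^2)$ and $0<t_0<\cdots<t_m$,
\[ \sum_{j=1}^{m}\|A_{t_j}(F,G)-A_{t_{j-1}}(F,G)\|_{\textup{L}^2(\mathbb{R}^2)}^2\leq 10^5\,\|F\|_{\textup{L}^4(\mathbb{R}^2)}^2\|G\|_{\textup{L}^4(\mathbb{R}^2)}^2 . \]
\end{corollary}

Section~\ref{sec:invertible} states the two observations as Propositions~\ref{prop:defect} and \ref{prop:variation}, which together settle the invertible case. They are proved, independently of each other, in Sections~\ref{sec:defect} and \ref{sec:variation}. Section~\ref{sec:general} removes the invertibility assumption and derives Corollary~\ref{cor:plane}.


\section{Invertible systems, reduction to a subadditive sequence}
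\label{sec:invertible}
We write $\mathbb{N}=\{1,2,\ldots\}$ and $\|\cdot\|_p=\|\cdot\|_{\textup{L}^p(X)}$. The inner product of $\textup{L}^2(X)$ is linear in its first argument. A transformation is called invertible if it has a measurable inverse.

\begin{proposition}\label{prop:defect}
Suppose that $S,T$ in Theorem~\ref{thm:main} are invertible and that $\|f\|_4=\|g\|_4=1$. Then there is a function $w\colon\mathbb{N}\to[0,\infty)$ with $w(1)\leq1041$ such that the vectors $a_n=M_n(f,g)$ of $\textup{L}^2(X)$ satisfy
\begin{equation}\label{eq:defect}
\|a_s-a_t\|^2\leq\frac{t-s}{st}\big(w(s)+w(t-s)-w(t)\big)\qquad\text{for all integers }1\leq s<t.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:variation}
Let $(a_n)_{n\in\mathbb{N}}$ be a sequence in a normed space that satisfies \eqref{eq:defect} with some $w\colon\mathbb{N}\to[0,\infty)$. Then, for all positive integers $n_0<\cdots<n_m$,
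\[ \sum_{j=1}^m\|a_{n_j}-a_{n_{j-1}}\|^2\leq72\,w(1). \]
\end{proposition}

By homogeneity in $f$ and $g$, and since $72\cdot1041<10^5$, the two propositions give Theorem~\ref{thm:main} for invertible $S$ and $T$.


\section{Proof of Proposition~\ref{prop:defect}}
\label{sec:defect}
We write $Sf$ for $f\circ S$, and similarly for other transformations. Thus $S$, $T$, and $R:=ST^{-1}$ act as commuting unitary operators on $\textup{L}^2(X)$, and they respect products and complex conjugation.

Identify the circle with $[-\pi,\pi]$. By the spectral theorem, a unitary operator $U$ is unitarily equivalent to multiplication by $e^{i\theta}$ on some $\textup{L}^2$ space, where $\theta$ is a measurable function with values in $[-\pi,\pi]$. For a continuous function $\psi$ on the circle, $\psi(U)$ denotes the operator corresponding to multiplication by $\psi(\theta)$. It is positive semidefinite if $\psi\geq0$. Moreover, the inequality $2|ab|\leq|a|^2+|b|^2$ gives
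\begin{equation}\label{eq:spectral}
2\,|\langle\sigma(U)F,G\rangle|\leq\langle\psi(U)F,F\rangle+\langle\psi(U)G,G\rangle
\end{equation}
for all vectors $F,G$ and all continuous functions $\sigma,\psi$ with $|\sigma|\leq\psi$.

\subsection{The energy}
For $n\in\mathbb{N}$ and $\theta\in[-\pi,\pi]$ let
\[ \varphi_n(\theta):=\frac{1}{1+n|\theta|}=\int_0^\infty e^{-r}e^{-rn|\theta|}\,dr. \]
Integrating the exponentials against $\cos h\theta$, we find that the Fourier coefficients of $\varphi_n$ are
\[ q_n(h)=\frac1\pi\int_0^\infty e^{-r}\,\frac{rn\,\big(1-(-1)^he^{-\pi rn}\big)}{r^2n^2+h^2}\,dr,\qquad h\in\mathbb{Z}. \]
They are positive, and at most $n/h^2$ for $h\neq0$. Hence
\begin{equation}\label{eq:series}
\varphi_n(U)=\sum_{h\in\mathbb{Z}}q_n(h)U^h,\qquad\sum_{h\in\mathbb{Z}}q_n(h)=\varphi_n(0)=1.
\end{equation}
Keeping only $1\leq r\leq2$ in the integral, we also get
\begin{equation}\label{eq:lower}
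q_n(h)\geq\frac{2(e^{-1}-e^{-2})(1-e^{-\pi})}{5\pi n}\geq\frac1{40n}\qquad\text{for }|h|\leq n.
\end{equation}

Put $F_h:=f\cdot\overline{S^hf}$ and $G_h:=\overline{g}\cdot T^hg$. These functions have $\textup{L}^2$ norm at most $1$. For $n,k\in\mathbb{N}$ define
\begin{equation}\label{eq:energy}
B(n,k):=\sum_{h\in\mathbb{Z}}q_n(h)\big(\langle\varphi_k(R)F_h,F_h\rangle+\langle\varphi_k(R)G_h,G_h\rangle\big),\qquad E(n):=B(n,n).
\end{equation}

\begin{lemma}\label{lemma:energy}
The function $B$ takes values in $[0,2]$ and is nonincreasing in each variable. In particular, $E$ is nonincreasing.
\end{lemma}

\begin{proof}
The bounds and the monotonicity in $k$ follow from $0\leq\varphi_{k+1}\leq\varphi_k\leq1$. For the other variable put $H_l:=f\cdot\overline{R^lf}$ and regroup four factors:
\[ \langle R^lF_h,F_h\rangle=\int_X\overline{f}\cdot S^hf\cdot R^lf\cdot\overline{S^hR^lf}\,d\mu=\langle S^hH_l,H_l\rangle. \]
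Multiplying by $q_n(h)q_k(l)$ and summing, we obtain from \eqref{eq:series}
\[ \sum_{h\in\mathbb{Z}}q_n(h)\langle\varphi_k(R)F_h,F_h\rangle=\sum_{l\in\mathbb{Z}}q_k(l)\langle\varphi_n(S)H_l,H_l\rangle. \]
The right side is nonincreasing in $n$. The terms with $G_h$ are handled by replacing $(f,S)$ with $(\overline{g},T)$ and keeping $R$.
\end{proof}

\subsection{Shifting a block}
Let $u_l:=S^lf\cdot T^lg$, and let $\Sigma_{s,n}:=u_s+\cdots+u_{s+n-1}$ be the block of length $n$ starting at $s$. A drop in energy pays for moving this block to the origin.

\begin{lemma}\label{lemma:shift}
For all $s,n\in\mathbb{N}$,
\[ \frac1n\Big|\|\Sigma_{s,n}\|_2^2-\|\Sigma_{0,n}\|_2^2\Big|\leq520\,\big(sE(s)+nE(n)-(s+n)E(s+n)\big). \]
\end{lemma}

\begin{proof}
We have $\langle u_l,u_{l+h}\rangle=\langle S^lF_h,T^lG_h\rangle=\langle R^lF_h,G_h\rangle$. Expanding both squares therefore gives
\begin{equation}\label{eq:expand}
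\|\Sigma_{s,n}\|_2^2-\|\Sigma_{0,n}\|_2^2=\sum_{|h|<n}\langle\sigma_h(R)F_h,G_h\rangle,\qquad
\sigma_h(\theta):=(e^{is\theta}-1)\sum_{\substack{0\leq l<n\\0\leq l+h<n}}e^{il\theta}.
\end{equation}
The last sum runs over at most $n$ consecutive integers $l$, so
\[ |\sigma_h(\theta)|\leq\min\{2,s|\theta|\}\,\min\Big\{n,\frac{\pi}{|\theta|}\Big\}\leq\frac{3s|\theta|}{1+s|\theta|}\cdot\frac{(1+\pi)n}{1+n|\theta|}. \]
Put $k:=\min\{s,n\}$, $t:=s+n$, and $\psi:=\varphi_k-\varphi_t\geq0$. Since $k(t-k)=sn$ and $t\leq2\max\{s,n\}$,
\[ k\psi(\theta)=\frac{sn|\theta|}{(1+k|\theta|)(1+t|\theta|)}\geq\frac{sn|\theta|}{2(1+s|\theta|)(1+n|\theta|)}. \]
Thus $|\sigma_h|\leq26k\psi$. We apply \eqref{eq:spectral} to each term of \eqref{eq:expand}, use \eqref{eq:lower}, and add the nonnegative terms with $|h|\geq n$. This yields
\begin{align*}
\frac1n\Big|\|\Sigma_{s,n}\|_2^2-\|\Sigma_{0,n}\|_2^2\Big|
&\leq13\cdot40\,k\sum_{h\in\mathbb{Z}}q_n(h)\big(\langle\psi(R)F_h,F_h\rangle+\langle\psi(R)G_h,G_h\rangle\big)\\
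&=520\,k\,\big(B(n,k)-B(n,t)\big).
\end{align*}
Finally, $k\leq n\leq t$ and $k\in\{s,n\}$, so Lemma~\ref{lemma:energy} gives
\[ k\big(B(n,k)-B(n,t)\big)\leq k\big(E(k)-E(t)\big)\leq s\big(E(s)-E(t)\big)+n\big(E(n)-E(t)\big).\qedhere \]
\end{proof}

\subsection{The subadditive sequence}
Define
\[ w(n):=\frac1n\|\Sigma_{0,n}\|_2^2+520\,nE(n). \]
Then $w\geq0$ and $w(1)\leq\|fg\|_2^2+1040\leq1041$. Given $1\leq s<t$, put $n:=t-s$. Any two vectors $y,z$ in a Hilbert space satisfy
\[ \Big\|\frac ys-\frac{y+z}{t}\Big\|^2=\frac{n}{st}\Big(\frac{\|y\|^2}{s}+\frac{\|z\|^2}{n}-\frac{\|y+z\|^2}{t}\Big), \]
as both sides equal $\|ny-sz\|^2/(st)^2$. Take $y=\Sigma_{0,s}$ and $z=\Sigma_{s,n}$, so that $y+z=\Sigma_{0,t}$ and the left side is $\|M_s(f,g)-M_t(f,g)\|_2^2$. Estimating $\|z\|^2/n$ by Lemma~\ref{lemma:shift} gives exactly \eqref{eq:defect}. \qed


\section{Proof of Proposition~\ref{prop:variation}}
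\label{sec:variation}
Set $w(0):=0$. The left side of \eqref{eq:defect} is nonnegative, so $w$ is subadditive. The running minimum
\[ \beta(n):=\min_{1\leq k\leq n}\frac{w(k)}{k} \]
is nonnegative and nonincreasing, and
\begin{equation}\label{eq:sandwich}
n\beta(n)\leq w(n)\leq\beta(1)+\cdots+\beta(n).
\end{equation}
The first inequality is clear. The second follows by induction on $n$: choosing $1\leq k\leq n$ with $w(k)=k\beta(n)$, we get
\[ w(n)\leq w(n-k)+k\beta(n)\leq w(n-k)+\beta(n-k+1)+\cdots+\beta(n). \]

Fix integers $1\leq s<t$. We will show that
\begin{equation}\label{eq:jump}
\|a_s-a_t\|^2\leq12\,\gamma\,\frac{t-s}{t},\qquad\text{where}\quad\gamma:=\frac1s\sum_{k=1}^s\big(\beta(k)-\beta(2t)\big).
\end{equation}
Subtracting a linear function from $w$ does not change \eqref{eq:defect}, so that inequality also holds with $v(n):=w(n)-n\beta(2t)$ in place of $w$. The numbers $\beta(k)-\beta(2t)$, $1\leq k\leq2t$, are nonnegative and nonincreasing. Hence \eqref{eq:sandwich} gives
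\begin{equation}\label{eq:v}
0\leq v(n)\leq\gamma\max\{n,s\}\qquad\text{for }1\leq n\leq2t.
\end{equation}

\subsection{Short jumps}
For integers $s\leq n\leq t$ and $n<n'\leq2n$, inequalities \eqref{eq:defect} and \eqref{eq:v} yield
\begin{equation}\label{eq:short}
\|a_n-a_{n'}\|^2\leq\frac{n'-n}{nn'}\big(v(n)+v(n'-n)\big)\leq2\gamma\,\frac{n'-n}{n'}.
\end{equation}
If $t\leq2s$, then the choice $(n,n')=(s,t)$ proves \eqref{eq:jump}.

\subsection{Long jumps}
Suppose that $t>2s$ and put $l:=\lfloor t/s\rfloor$. We apply \eqref{eq:defect} to the pairs $(s,ks)$ with $l<k\leq2l$, bound the factor in front by $1/s$, and average. The sum telescopes, and \eqref{eq:v} gives
\[ \frac1l\sum_{k=l+1}^{2l}\|a_s-a_{ks}\|^2\leq\frac1{ls}\sum_{k=l+1}^{2l}\big(v(s)+v(ks-s)-v(ks)\big)=\frac{l\,v(s)+v(ls)-v(2ls)}{ls}\leq2\gamma. \]
So $\|a_s-a_{ks}\|^2\leq2\gamma$ for one of these $k$. Since $t<ks\leq2t$, we also have $\|a_t-a_{ks}\|^2\leq\gamma$ by \eqref{eq:short}. The triangle inequality now gives $\|a_s-a_t\|^2\leq6\gamma$. This proves \eqref{eq:jump}, because $(t-s)/t>1/2$.

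\subsection{Summing the jumps}
The numbers $c_r:=\beta(r)-\beta(r+1)$ are nonnegative, and their sum is at most $\beta(1)=w(1)$. In terms of them,
\[ \gamma=\sum_{r=1}^{2t-1}c_r\,\frac{\min\{r,s\}}{s}. \]
We have $\min\{r,s\}/s\leq2r/(r+s)$, and $1/t\leq3/(r+t)$ for $r<2t$. Therefore \eqref{eq:jump} implies
\[ \|a_s-a_t\|^2\leq72\sum_{r=1}^\infty c_r\,\frac{r(t-s)}{(r+s)(r+t)}=72\sum_{r=1}^\infty c_r\Big(\frac{r}{r+s}-\frac{r}{r+t}\Big). \]
The coefficients $c_r$ do not depend on $s$ and $t$. When we take $(s,t)=(n_{j-1},n_j)$ and sum over $j$, the right side telescopes to at most $72\sum_rc_r\leq72\,w(1)$. \qed


\section{General systems, deriving Theorem~\ref{thm:main} and Corollary~\ref{cor:plane}}
\label{sec:general}
By Section~\ref{sec:invertible}, inequality \eqref{eq:main} holds on $\mathbb{Z}^2$ with counting measure and the two coordinate shifts. The general case follows from Calder\'on's transference argument~\cite{calderon}, as in \cite[Section~5]{dkst}.

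\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\in\mathbb{N}$ and $L:=N+n_m$. For $x\in X$ define a function on $\mathbb{Z}^2$ by $f_x(k,l):=f(S^kT^lx)$ if $0\leq k,l<L$, and $f_x(k,l):=0$ otherwise. Define $g_x$ in the same way. Since $S$ and $T$ commute,
\[ M_n(f,g)(S^kT^lx)=M_n(f_x,g_x)(k,l)\qquad\text{for }0\leq k,l<N\text{ and }n\leq n_m, \]
where the average on the right is taken along the coordinate shifts. Apply \eqref{eq:main} to $f_x,g_x$, keep only these $N^2$ points $(k,l)$ on its left side, and integrate in $x$. Invariance of $\mu$ and the Cauchy-Schwarz inequality give
\[ N^2\sum_{j=1}^m\|M_{n_j}(f,g)-M_{n_{j-1}}(f,g)\|_2^2\leq10^5\int_X\|f_x\|_{\ell^4}^2\|g_x\|_{\ell^4}^2\,d\mu(x)\leq10^5L^2\|f\|_4^2\|g\|_4^2. \]
Divide by $N^2$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
For small $\varepsilon>0$ apply Theorem~\ref{thm:main} on $\mathbb{R}^2$, with $S$ and $T$ the translations by $(\varepsilon,0)$ and $(0,\varepsilon)$, and with $n_j=\lfloor t_j/\varepsilon\rfloor$. The map $s\mapsto F(\cdot+s,\cdot)\,G(\cdot,\cdot+s)$ is continuous from $\mathbb{R}$ to $\textup{L}^2(\mathbb{R}^2)$. Hence the normalized Riemann sums $M_{n_j}(F,G)$ converge in $\textup{L}^2(\mathbb{R}^2)$ to $A_{t_j}(F,G)$ as $\varepsilon\to0$, and the inequality passes to the limit.
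\end{proof}


\end{document}
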